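\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sph}{\mathbb S^{d-1}}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\epsilon}
\newcommand{\kcl}{\kappa_{\mathrm{cl}}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle_r}

\title[Weyl's law and Sabine's formula]{Weyl's law and Sabine's formula for resonances in lossy scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the resonances of $-\Delta+zV\otimes\delta_{\partial\Omega}$ in logarithmic neighborhoods of the real axis. Here $\Omega\subset\R^d$ is piecewise smooth, $V$ is a given positive function, and the coupling $z$ avoids a set of Hausdorff dimension zero. For every shape the counting function has exact order $r^d$. For convex domains we prove a Weyl law, and show that the mean width is given by Sabine's formula. If the billiard is also ergodic, as in the Bunimovich stadium, almost all of these resonances are asymptotic to a single logarithmic curve.
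\end{abstract}

\maketitle

\section{Introduction}

An electron in a quantum corral, like sound in a hall, loses part of its amplitude each time it meets the wall. Barr, Zaletel and Heller \cite{BZH} found that lifetimes in convex corrals are well described by Sabine's formula from acoustics: the decay rate is the loss per reflection divided by the mean free path. Galkowski and Smith \cite{GS} studied the model in which the wall is a delta potential, and proved that its resonances lie below a logarithmic curve. In this paper we count the resonances beyond that curve, and show that their widths obey Sabine's formula.

Throughout, $d\ge2$ and $\Omega\subset\R^d$ is a bounded Lipschitz domain with connected exterior. As in \cite{GS}, its boundary $\Gamma$ is the union of finitely many compact pieces of $C^{1,1}$ hypersurfaces. The potential $V$ is a positive function with $V,V^{-1}\in L^\infty(\Gamma)$. We assume that $\Gamma$ and $V$ are $C^\infty$ on a relatively open set $\Gamma_0\subset\Gamma$ of full measure. Edges, corners and flat sides are allowed.

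Let $R_0(\lambda)$ be the outgoing free resolvent, continued to $\Re\lambda>0$, let $\gamma$ be restriction to $\Gamma$, and set
$$G(\lambda)=\gamma R_0(\lambda)\gamma^*:L^2(\Gamma)\to L^2(\Gamma).$$
For real $z$, the resonances of $-\Delta+zV\otimes\delta_\Gamma$ are the points where $I+zVG(\lambda)$ is not invertible \cite{GS}. We take this as the definition for all $z\in\C$, and count resonances with their multiplicity as zeros of this holomorphic Fredholm family. Put
$$\kappa(\lambda)=\frac{-\Im\lambda}{\log\Re\lambda},\qquad N_z(r,\tau)=\#\{\text{resonances }\lambda:\ 2\le\Re\lambda\le r,\ \kappa(\lambda)\le\tau\}.$$
We denote the Weyl constant and the mean free path of $\Omega$ by
$$c_\Omega=\frac{|\mathbb B^d|\,|\Omega|}{(2\pi)^d},\qquad \bar\ell=\frac{|\sph|\,|\Omega|}{|\mathbb B^{d-1}|\,|\Gamma|}.$$
Thus $\bar\ell=\pi|\Omega|/|\Gamma|$ if $d=2$, and $\bar\ell=4|\Omega|/|\Gamma|$ if $d=3$. A reflection multiplies a wave by a factor of size $|\lambda|^{-1}$, so Sabine's formula predicts $\kappa(\lambda)=1/\bar\ell$.

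\begin{theorem}\label{thm:ergodic}
Suppose that $\Omega$ is convex and its billiard flow is ergodic. Then for all $z\in\C$ outside a set of Hausdorff dimension zero,
$$\lim_{r\to\infty}\frac{N_z(r,\tau)}{c_\Omega r^d}=\begin{cases}0,&\tau<1/\bar\ell,\\ 1,&\tau>1/\bar\ell.\end{cases}$$
\end{theorem}

This covers almost every real coupling of either sign. It applies to the stadium \cite{Bu}, where it gives $(1+o(1))|\Omega|r^2/4\pi$ resonances with
$$\Im\lambda\sim-\frac{|\Gamma|}{\pi|\Omega|}\log\Re\lambda .$$

Without ergodicity the Weyl law persists, and Sabine's formula holds in the mean. Let $m$ be normalized Liouville measure on $\Omega\times\sph$, and let $\kcl$ be the asymptotic number of reflections per unit time along a billiard trajectory. It is defined almost everywhere, and $\int\kcl\,dm=1/\bar\ell$. Summing over resonances, set
$$\Sigma_z(r,\tau)=\sum_{2\le\Re\lambda\le r}(\tau-\kappa(\lambda))_+.$$

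\begin{theorem}\label{thm:convex}
Suppose that $\Omega$ is convex. For all $z$ outside a set of Hausdorff dimension zero, and all $\tau>0$,
\begin{equation}\label{eq:main}
(\tau-1/\bar\ell)_+\le\liminf_{r\to\infty}\frac{\Sigma_z(r,\tau)}{c_\Omega r^d}\le\limsup_{r\to\infty}\frac{\Sigma_z(r,\tau)}{c_\Omega r^d}\le\int(\tau-\kcl)_+\,dm.
\end{equation}
Consequently
$$\lim_{\tau\to\infty}\limsup_{r\to\infty}\Bigl|\frac{N_z(r,\tau)}{c_\Omega r^d}-1\Bigr|=0,$$
and $N_z(r,\tau)\sim c_\Omega r^d$ whenever $\tau>\operatorname{ess\,sup}\kcl$. Every vague limit of $(c_\Omega r^d)^{-1}\sum_{2\le\Re\lambda\le r}\delta_{\kappa(\lambda)}$ is a probability measure with mean $1/\bar\ell$.
\end{theorem}

The order of growth requires no assumption on the shape, and the exterior may be trapping. Let $\nu$ be the outward normal. We call $\Omega$ strictly star-shaped if $x\cdot\nu\ge c>0$ almost everywhere, for some choice of origin. Convex domains have this property.

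\begin{theorem}\label{thm:general}
For every $\Omega$ and $V$ there are $c,\tau_0>0$ such that, for all $z$ outside a set of Hausdorff dimension zero, all $\tau\ge\tau_0$, and all sufficiently large $r$,
$$c\,r^d\le N_z(r,\tau)\le C_\tau r^d .$$
If $\Omega$ is strictly star-shaped, then $\lim_{\tau\to\infty}\liminf_{r\to\infty}r^{-d}N_z(r,\tau)\ge c_\Omega$ for these $z$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item The upper bounds in \eqref{eq:main} and in Theorem \ref{thm:general} hold for every $z$. The lower bounds fail at $z=0$, and we do not know whether any other coupling is exceptional. For non-ergodic billiards we do not determine the distribution of $\kappa(\lambda)$ beyond \eqref{eq:main}.
\item The closest earlier results are Galkowski's quantum Sabine laws \cite{G1,G2}. For smooth strictly convex domains these give resonance free regions in terms of the extremal billiard trajectories, and \cite{G1} shows that generically infinitely many resonances approach the edge of the region. They do not locate the bulk of the resonances. In the plane their hypotheses also exclude ergodicity \cite{La}. The disk is treated in \cite{G3}. To our knowledge, no lower bound of order $r^d$ for $N_z(r,\tau)$ has been published for a barrier without rotational symmetry.
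\item Sj\"ostrand \cite{Sj} proved that the decay rates of damped waves on a closed ergodic manifold concentrate at their mean. Nonnenmacher and Schenck \cite{NS} predicted the same for partially open cavities, and Schenck \cite{Sc} treated quantum maps. Cardoso, Popov and Vodev \cite{CPV} proved a Weyl law for strictly convex transparent obstacles. In those theorems the spectrum being counted lies in a band, with an estimate for the inverse on both sides of it. Here nearly glancing rays have arbitrarily large decay rates, and no such estimate is available below the resonances.
\end{itemize}

\medskip

These theorems follow from bounds on the eigenvalues $\alpha_j(\lambda)$ of the compact operator $VG(\lambda)$, repeated by algebraic multiplicity. Let
$$\Phi(\lambda)=\sum_j\log_+|\alpha_j(\lambda)|,\qquad L=|\sph|\,|\Omega|,\qquad n_k=(k/2\pi)^{d-1}.$$
Fix a nonzero $\chi\in C_c^\infty((1,4))$ with $\chi\ge0$, and for a function of $k$ write
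$$\av{f}=\int\chi(k/r)f(k)\,dk\Big/\int\chi(k/r)\,n_k\,dk .$$

\begin{theorem}\label{thm:eig}
For $\tau>0$ let $\phi_r(\tau)=\av{\Phi(k-i\tau\log r)}/(L\log r)$. Then $\limsup_{r\to\infty}\phi_r(\tau)<\infty$, and
\begin{equation}\label{eq:eig1}
\liminf_{r\to\infty}\phi_r(\tau)\ge c\,\tau-C,
\end{equation}
with $c,C>0$ independent of $\tau$. If $\Omega$ is strictly star-shaped we may take $c=1$. If $\Omega$ is convex, then
\begin{equation}\label{eq:eig2}
\tau-1/\bar\ell\le\liminf_{r\to\infty}\phi_r(\tau)\le\limsup_{r\to\infty}\phi_r(\tau)\le\int(\tau-\kcl)_+\,dm .
\end{equation}
\end{theorem}

The main difficulty is the lower bounds. The operator $G(\lambda)$ is far from normal, and geometric optics describes it only up to errors of relatively small rank. Such a description bounds determinants from above, but not from below. We therefore start from the impenetrable wall $z=\infty$. In the variable $w=\lambda/z$ this is a boundary point of the half plane of absorbing walls. For convex $\Omega$ we show that the upper bound from geometric optics is attained to first order at $w=0$. A Hopf lemma then forces it to be attained throughout the half plane. Finally, convexity along the curves $z=\zeta e^{-i\lambda/\tau}$ carries this information from $|z|\sim|\lambda|$ and bounded depth to $|z|\sim1$ and logarithmic depth.

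The use of plurisubharmonicity in a parameter to produce resonances goes back to Christiansen \cite{Ch} and Christiansen--Hislop \cite{CH}. The upper bound in \eqref{eq:eig2} uses time averaging and Weyl's inequalities, as in \cite{Sj,Sc}. The relation between zeros and growth along logarithmic curves is studied by Cunningham \cite{Cu}.

The paper is organized as follows. Section \ref{sec:prelim} collects facts about $G(\lambda)$ and introduces a determinant whose zeros are the resonances. Section \ref{sec:real} compares a strongly absorbing wall with the Dirichlet obstacle. Section \ref{sec:upper} bounds the determinant from below at bounded depth, and Section \ref{sec:lower} proves Theorem \ref{thm:eig}. In Section \ref{sec:count} we deduce Theorems \ref{thm:ergodic}--\ref{thm:general}. Section \ref{sec:app} proves the microlocal description of $G(\lambda)$.

\section{Preliminaries}\label{sec:prelim}

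We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, $s_j$ for singular values, and $\D(A)=\sum\log(1+s_j(A))$. Then $\log|\det(I+A)|\le\D(A)$ and $\D(A'A)\le\max(1,\|A'\|)\D(A)$. By \cite{Ro}, $\D(A+A')\le\D(A)+\D(A')$. We work in the rectangles
$$\mathcal R_M=\{\lambda=k+iy:\ r\le k\le4r,\ |y|\le M\log r\},$$
with $M$ fixed and $r$ large. Two estimates are taken from \cite{GS}: $\|G(\lambda)\|\le r^{C_M}$ on $\mathcal R_M$, and
\begin{equation}\label{eq:GS}
\|G(\lambda)\|\le C/\Im\lambda,\qquad\Im\lambda\ge1.
\end{equation}

Let $\tilde G(\lambda)=G(\bar\lambda)^*$. Stone's formula and analytic continuation give
\begin{equation}\label{eq:stone}
G(\lambda)-\tilde G(\lambda)=2iE(\lambda)E(\bar\lambda)^*,
\end{equation}
where $E=\gamma\mathcal E$ and
$$\mathcal E(\lambda)g(x)=\tfrac12(2\pi)^{\frac{1-d}2}\lambda^{\frac{d-2}2}\int_{\sph}e^{i\lambda x\cdot\omega}g(\omega)\,d\omega .$$
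Since $2\lambda(\rho^2-\lambda^2)^{-1}=(\rho-\lambda)^{-1}+(-\rho-\lambda)^{-1}$, we also have
\begin{equation}\label{eq:herglotz}
\Im\bigl(\lambda G(\lambda)\bigr)\ge0,\qquad\Im\lambda\ge0.
\end{equation}

\subsection{The billiard ball map and the structure of $G(\lambda)$}

Let $\B$ be the open unit coball bundle of $\Gamma_0$, and $\mu$ the symplectic measure on $T^*\Gamma_0$. On $\B$ set
$$\cos\theta=(1-|\xi|^2)^{1/2},\qquad a=\frac i{2\cos\theta},\qquad J=\int_\B\frac{\cos\theta}V\,d\mu .$$
Note that $|a|\ge\frac12$ and $a\in L^1(\mu)$. Two lines through $x$ have unit direction projecting to $\xi$. Call $(x,\xi)$ \emph{regular} if these lines meet $\Gamma$ only in $\Gamma_0$, and only transversally. The regular points form an open set. It has full measure, since almost every line misses the null set $\Gamma\setminus\Gamma_0$ and, by Sard's theorem, is nowhere tangent to $\Gamma_0$.

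For convex $\Omega$, let $\beta$ be the billiard ball map and $\ell(\rho)$ the length of the chord from $\rho$ to $\beta(\rho)$. Then $\beta$ preserves $\mu$, $\int\ell\,d\mu=L$, and $\mu(\B)=L/\bar\ell$. Let $\B_n$ be the open set of full measure on which $\beta^j(\rho)$ is defined and regular for $|j|\le n$. The averages $\ell_n=\frac1n\sum_{j<n}\ell\circ\beta^j$ converge in $L^1$ to $1/\kcl$. An invariant function $f$ has $L\int f\,dm=\int f\ell\,d\mu=\int f\kcl^{-1}d\mu$, so
\begin{equation}\label{eq:birkhoff}
\lim_{n\to\infty}\int(\tau\ell_n-1)_+\,d\mu=L\int(\tau-\kcl)_+\,dm .
\end{equation}

For $b\in C_c^\infty(T^*\Gamma_0)$ let $\Op(b)$ be a semiclassical quantization with $h=1/k$, whose kernel is compactly supported in $\Gamma_0\times\Gamma_0$. We say that a compactly microlocalized Fourier integral operator $U$ has \emph{amplitude} $\sigma\ge0$ if $U^*U$ has principal symbol $\sigma^2$. We use the standard calculus \cite{Zw}, including the following consequences of the local Weyl law.
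\begin{itemize}
\item[(P1)] For each $\e>0$, $\Op(b)=\Op(b)\Pi+O(k^{-\infty})$ in trace norm, where $\Pi$ is an orthogonal projection of rank at most $n_k(\mu(\supp b)+\e)$.
\item[(P2)] If $U$ has amplitude $\sigma$, then $\|U\|_p^p=n_k(\int\sigma^p\,d\mu+o(1))$ for $p=1,2$.
\item[(P3)] If $1+b>0$, then $\log|\det(I+\Op(b))|=n_k(\int\log(1+b)\,d\mu+o(1))$.
\end{itemize}

The next lemma is essentially contained in \cite[Proposition 4.1]{HZ} and \cite[Chapter 4]{G1}. A proof under our hypotheses is in Section \ref{sec:app}.

\begin{lemma}\label{lem:micro}
Let $b\in C_c^\infty(\B)$ be supported in the regular set, and $\lambda=k+iy\in\mathcal R_M$. Then
$$\lambda G(\lambda)\Op(b)=A+U+O(k^{-\infty}).$$
Here $A$ is a pseudodifferential operator of order $0$, microsupported in $\supp b$, with principal symbol $ab$, and $U$ is a finite sum of Fourier integral operators. For fixed $y\ge0$ we have $\limsup_{k\to\infty}\|U\|\le C_be^{-c_by}$, with $c_b>0$.

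If $\Omega$ is convex, $U$ is associated to $\beta|_{\supp b}$. For fixed $y\in\R$ its amplitude is $|a|^{1/2}|a\circ\beta|^{1/2}e^{-y\ell}|b|$. For $y=-\tau\log r<0$ and any $\e>0$ we have $\|U\|\le Cr^{\e+\tau\max_{\supp b}\ell}$.
\end{lemma}

The kernel of $G(\lambda)$ is symmetric, and that of $\tilde G(\lambda)$ is the complex conjugate of that of $G(\bar\lambda)$. The map $\xi\mapsto-\xi$ conjugates $\beta$ to $\beta^{-1}$. Hence the lemma also describes $\Op(b)G(\lambda)$ and $\tilde G(\lambda)\Op(b)$.

Glancing rays and the singular part of $\Gamma$ will be handled by counting dimensions.

\begin{lemma}\label{lem:rank}
Given $K',M,N$ there is a constant $C$ with the following property. For each closed $\Gamma'\subset\Gamma$, some subspace of $L^2(\Gamma')$ of dimension at most $C(|\Gamma'|+o(1))r^{d-1}$ lies within distance $r^{-N}$ of every function $e^{i\xi\cdot x}$ with $\xi\in\C^d$, $|\xi|\le K'r$ and $|\Im\xi|\le M\log r$.
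\end{lemma}

\begin{proof}
Cut $\Gamma'$ into at most $C(|\Gamma'|+o(1))r^{2(d-1)/3}$ pieces of diameter $O(r^{-2/3})$, each contained in one $C^{1,1}$ hypersurface. In Euclidean coordinates centered on a piece and adapted to its tangent plane, $|\xi'\cdot x'|\le Cr^{1/3}$ and $|\xi_dx_d|\le Cr^{-1/3}$. By Taylor's theorem, polynomials of degree $C'r^{1/3}$ in $x'$ and of bounded degree in $x_d$ approximate $e^{i\xi\cdot x}$ to any prescribed power of $r^{-1}$. They form a space of dimension $O(r^{(d-1)/3})$.
\end{proof}

\subsection{A determinant}

Fix $K\ge10$, and let
$$G_\infty(\lambda)=\gamma\,1_{|D|>K'r}\,(|D|^2-\lambda^2)^{-1}\gamma^*,\qquad G_1=G-G_\infty .$$
On a Lipschitz graph, Plancherel's theorem gives $\sup_{\xi_d}\int|\widehat{f\delta_\Gamma}|^2d\xi'\le C\|f\|^2$. Hence $\|G_\infty(\lambda)\|\le C/(K'r)$ for $|\lambda|\le6r$ and $K'\ge12$. We fix $K'$ so large that $Kr\|V\|\|G_\infty\|\le\frac12$ there.

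For $\lambda\in\mathcal R_M$, the kernel of $G_1(\lambda)$ is
$$(2\pi)^{-d}\int_0^{K'r}\!\!\int_{\sph}\frac{e^{i\rho\,\omega\cdot(x-x')}}{\rho^2-\lambda^2}\,\rho^{d-1}\,d\omega\,d\rho .$$
The contour is taken to pass below $\lambda$ at distance at least $1$, within $|\Im\rho|\le(\Im\lambda)_-+1$. By Lemma \ref{lem:rank},
\begin{equation}\label{eq:G1}
\|G_1(\lambda)\|_1\le r^{C},\qquad\sum_{j>Cr^{d-1}}s_j(G_1(\lambda))\le r^{-2}.
\end{equation}
The constant depends on $M$, but is independent of $M$ when $\Im\lambda\ge0$. For $|z|\le Kr$ and $0<t\le Kr$ define
$$F(\lambda,z)=\det\bigl((I+zVG_\infty)^{-1}(I+zVG)\bigr),\qquad\M(\lambda,t)=\max_{|z|\le t}\log|F(\lambda,z)| .$$
The function $F$ is holomorphic, and $\M\ge0$ because $F(\lambda,0)=1$. With multiplicity, the zeros of $F$ in $\lambda$ are the resonances, and its zeros in $z$ are the points $-1/\alpha_j(\lambda)$.

\begin{lemma}\label{lem:F}
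\textup{(a)} On $\mathcal R_M$ we have $\M(\lambda,Kr)\le C_Mr^{d-1}\log r$.

\textup{(b)} There is $C_0$ such that, for each fixed $y\ge0$, $\lambda=k+iy$, and large $r$,
$$\av{\M(\lambda,Kr)}\le C_0,\qquad\av{\log_-|F(\lambda,\lambda/w)|}\le C_0\max(1,1/\Im w).$$
The second bound holds for all $w$ with $\Im w>0$ and $|w|\ge5/K$.

\textup{(c)} For $\lambda\in\mathcal R_M$ and $z$ in a bounded set,
$$\log|F(\lambda,z)|=\sum_{|\alpha_j|\ge r^{-1/2}}\log|1+z\alpha_j(\lambda)|+O(r^{d-1}),$$
and the sum has $O(r^{d-1})$ terms. In particular,
$$\log|F(\lambda,z)|\le\Phi(\lambda)+O(r^{d-1}),\qquad\Phi(\lambda)=O(r^{d-1}\log r).$$
\end{lemma}

\begin{proof}
Let $H_1=\lambda G_1(\lambda)$. Then $\M(\lambda,Kr)\le C\D(H_1)$, so (a) follows from \eqref{eq:G1}.

For (b), note that $1/F(\lambda,\lambda/w)=\det(I-(wV^{-1}+\lambda G)^{-1}H_1)$. By \eqref{eq:herglotz} the inverse here has norm at most $\|V\|/\Im w$. It therefore suffices to bound $\av{\D(H_1)}$ uniformly in $y$. The operator $H_1$ is holomorphic and of trace class on the whole upper half plane, with $\Im H_1\ge0$. Thus $p=\log|\det(I-iH_1)|$ is harmonic, and
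$$2p=\log\det(I+2\Im H_1+H_1^*H_1)\ge\sum\log(1+s_j(H_1)^2)\ge0.$$
By \eqref{eq:G1}, $\D(H_1)\le p+Cr^{d-1}$. A nonnegative harmonic function dominates the Poisson integral of its boundary values, so
$$\int_r^{4r}p(k+iy)\,dk\le Cr\,p(iy+ir)\le Cr\|H_1(iy+ir)\|_1\le Cr^d.$$

For (c), Jensen's formula and (a) show that $F(\lambda,\cdot)$ has $O(r^{d-1})$ zeros in $|z|\le r^{1/2}$. Divide $F$ by the corresponding factors $1+z\alpha_j$, which have modulus at least $1$ on $|z|=2r^{1/2}$. The logarithm of the modulus of the quotient is harmonic in $|z|<r^{1/2}$, vanishes at $0$, and is at most $Cr^{d-1}\log r$. By Harnack's inequality it is $O(r^{d-3/2}\log r)$ for bounded $z$.
\end{proof}

For $\Im\lambda\ge0$ and $\Im w>0$ we also use the scattering determinant
$$s(\lambda,w)=\det(P^{-1}\tilde P),\qquad P=wV^{-1}+\lambda G(\lambda),\quad\tilde P=wV^{-1}+\lambda\tilde G(\lambda).$$
It is holomorphic. By \eqref{eq:stone} and \eqref{eq:herglotz}, $\log|s(k+iy,w)|\le C_yn_k/\Im w$, locally uniformly in $y$. Since $G_\infty(\bar\lambda)^*=G_\infty(\lambda)$,
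\begin{equation}\label{eq:sF}
s(\lambda,w)=\overline{F(\bar\lambda,\bar\lambda/\bar w)}\big/F(\lambda,\lambda/w),\qquad|w|\ge5/K.
\end{equation}
We truncate its logarithm by setting $u_r(\lambda,w)=\max(\log|s(\lambda,w)|,-r^d)$. Then Lemma \ref{lem:F}(b), \eqref{eq:sF} and $\M\ge0$ give
\begin{equation}\label{eq:Ms}
\av{\M(k-iy,5r/|w|)}\ge\av{u_r(k+iy,w)}-C_0\max(1,1/\Im w).
\end{equation}

\subsection{Two facts about subharmonic functions}

The second of the following is a form of Carleman's inequality, and will serve as our Hopf lemma.

\begin{lemma}\label{lem:sub}
\textup{(a)} Let $u$ be continuous on $[r,4r]+i[y_1,y_2]$ and subharmonic inside, with $|u|\le r^d$. Then $\av{u(k+iy)}+Cy^2/r$ is convex in $y$, where $C$ depends only on $\chi$ and $d$.

\textup{(b)} If $p\ge0$ is superharmonic in $\Im w>0$, then for each $\eta>0$
$$\int_0^\pi p(\eta e^{i\varphi})\sin\varphi\,d\varphi\le\frac{\pi\eta}2\,\liminf_{t\to0+}\frac{p(it)}t .$$
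\end{lemma}

\begin{proof}
Part (a) follows from $\partial_y^2\int\chi(k/r)u\,dk\ge-r^{-2}\int\chi''(k/r)u\,dk$. For (b), work on the half disk of radius $\eta$. There $p$ dominates the harmonic function equal to $p$ on the arc and to $0$ on the diameter. The normal derivative of that function at $0$ is $\frac2{\pi\eta}\int p(\eta e^{i\varphi})\sin\varphi\,d\varphi$.
\end{proof}

\section{Estimates on the Real Axis}\label{sec:real}

In this section $\lambda=k>0$. For $g\in L^2(\sph)$, let $u$ solve $(\Delta+k^2)u=0$ outside $\overline\Omega$, with $u|_\Gamma=0$ and $u-\mathcal E(k)g$ outgoing. Define $\Psi(k)g=\partial_\nu u$.

We use some standard facts about Lipschitz obstacles. The cutoff resolvent of the exterior Dirichlet Laplacian $\Delta_D$ is holomorphic near $(0,\infty)$, and the solutions $u$ give its spectral resolution \cite{DZ,Wi}. Functions in the domain of $\Delta_D$ have normal derivatives in $L^2(\Gamma)$, and the Rellich identities and the jump relations for $L^2$ densities are valid \cite{CGLS,Ve}. In particular $\Psi(k)$ is a Hilbert--Schmidt operator depending smoothly on $k$. By Green's formula,
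\begin{equation}\label{eq:green}
R_0(k)\gamma^*\Psi g=\mathcal Eg\ \text{ in }\Omega,\qquad\text{hence}\qquad G\Psi=E .
\end{equation}

We begin with an exterior version of Ozawa's boundary Weyl law \cite{Oz}.

\begin{lemma}\label{lem:ozawa}
If $f$ is bounded and continuous on $\Gamma_0$, then
$$\lim_{r\to\infty}\av{k^{-1}\tr(\Psi^*f\Psi)}=\int_\B f\cos\theta\,d\mu=\frac{|\sph|}{2d}\int_\Gamma f .$$
The limit equals $J$ for $f=V^{-1}$, and $L/2$ for $f=x\cdot\nu$.
\end{lemma}

\begin{proof}
We may assume $f\ge0$. By the spectral resolution,
\begin{equation}\label{eq:heat}
\|f^{1/2}\partial_\nu e^{t\Delta_D/2}\|_2^2=\frac2\pi\int_0^\infty e^{-tk^2}\tr(\Psi^*f\Psi)\,k\,dk .
\end{equation}
By Karamata's theorem it suffices to show that \eqref{eq:heat} equals $t^{-1}(4\pi t)^{-d/2}(\int f+o(1))$ as $t\to0$. Suppose first that $f\in C_c(\Gamma_0)$. The claim then follows from the local expansion of the heat kernel at a smooth boundary point, whose leading term is the half space kernel.

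It remains to bound the contribution of a closed set $\Gamma'$ of small measure. Apply the Rellich identity with a vector field transverse to $\Gamma$, cut off at distance $\sqrt t/2$ from $\Gamma'$, and then Caccioppoli's inequality. For $v$ in the domain of $\Delta_D$ this gives
$$\int_{\Gamma'}|\partial_\nu v|^2\le C\int_{\operatorname{dist}(x,\Gamma')\le\sqrt t}\bigl(t^{-3/2}|v|^2+t^{1/2}|\Delta v|^2\bigr).$$
Take $v=e^{t\Delta_D/2}e_j$ and sum over an orthonormal basis $e_j$. On the diagonal, the kernels of $e^{t\Delta_D}$ and of $t^2\Delta_D^2e^{t\Delta_D}\le Ce^{t\Delta_D/2}$ are $O(t^{-d/2})$. The region of integration has volume at most $C\sqrt t\,(|\Gamma'|+o(1))$. So $\Gamma'$ contributes at most $C(|\Gamma'|+o(1))t^{-1-d/2}$.
\end{proof}

The Dirichlet scattering matrix is $S_D=I-2iE^*\Psi$. From $G-G^*=2iEE^*$ and \eqref{eq:green} we see that $S_D$ is unitary and that $G^*\Psi=ES_D$. Hence
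\begin{equation}\label{eq:Estar}
E^*=S_D\Psi^*G .
\end{equation}

\begin{lemma}\label{lem:pert}
We have $|s(k,w)|\le1$. For $\eta>0$, let $W=\eta(kV)^{-1}$ and $X=\Psi^*W\Psi$. Then
$$s(k,i\eta)=\det S_D\,\det(I+Y),$$
where $Y$ is smooth in $k$, $\|Y\|\le4\|X\|$ and $\|Y\|_1\le4\tr X$. If $\|X\|\le\frac18$, then
\begin{equation}\label{eq:pert}
\log|s(k,i\eta)|\ge-(2+16\|X\|)\tr X .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:stone}, $s(k,w)=\det S$ with $S=I-2ikE^*P^{-1}E$. A computation gives
$$I-S^*S=4k\Im w\,(P^{-1}E)^*V^{-1}P^{-1}E\ge0,$$
so $|s|\le1$. For $w=i\eta$, \eqref{eq:green} yields $S-S_D=-2E^*(iW+G)^{-1}W\Psi$. By \eqref{eq:Estar}, $S=S_D(I+Y)$ with
$$Y=-2\Psi^*G(iW+G)^{-1}W\Psi=-2X+2\Psi^*W(W-iG)^{-1}W\Psi .$$
Since $\Re(W-iG)\ge W$, the operator $W^{1/2}(W-iG)^{-1}W^{1/2}$ is a contraction with nonnegative real part. This gives the bounds on $Y$, and also $\Re\tr Y\ge-2\tr X$. Finally, $\log|\det(I+Y)|\ge\Re\tr Y-\|Y\|\|Y\|_1$ when $\|Y\|\le\frac12$.
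\end{proof}

The two statements in the next lemma are classical for smooth obstacles; see \cite{HR} and \cite{Mo}.

\begin{lemma}\label{lem:star}
We have $\partial_k\arg\det S_D=-2k^{-1}\tr(\Psi^*(x\cdot\nu)\Psi)$. If $\Omega$ is strictly star-shaped, then $\|\Psi(k)\|^2\le Ck$ for large $k$.
\end{lemma}

\begin{proof}
Let a dot denote $\partial_k$, and a superscript $t$ the transpose. The kernel $G_0$ of $R_0(k)$ and the operator $\mathcal E$ satisfy
$$k\dot G_0=(d-2+x\cdot\nabla_x+x'\cdot\nabla_{x'})G_0,\qquad x\cdot\nabla\mathcal E=k\dot{\mathcal E}-\tfrac{d-2}2\mathcal E .$$
On $\Gamma$, the principal value of $x\cdot\nabla R_0\gamma^*f$ equals its interior limit minus $\frac12(x\cdot\nu)f$. By \eqref{eq:green},
$$k\Psi^t\dot G\Psi=k\Psi^t\dot E+k\dot E^t\Psi-\Psi^t(x\cdot\nu)\Psi .$$
Now differentiate $E^t\Psi=E^t\Psi+\Psi^tE-\Psi^tG\Psi$. The terms containing $\dot\Psi$ cancel, leaving $k\,\partial_k(E^t\Psi)=\Psi^t(x\cdot\nu)\Psi$. With $\mathcal Jg(\omega)=g(-\omega)$ we have $E^*=\mathcal JE^t=\mathcal J\Psi^tG$. The range of $G$ is dense unless $k^2$ is an interior Dirichlet eigenvalue, so \eqref{eq:Estar} and continuity give $\mathcal J\Psi^t=S_D\Psi^*$. Thus $k\dot S_D=-2iS_D\Psi^*(x\cdot\nu)\Psi$, which proves the first claim.

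For the second, take $g$ smooth and $\psi=(1+|x|^2)^{1/2}$. Pair the equation for $u$ with $2\nabla\psi\cdot\nabla u+(\Delta\psi)u$ over the exterior of $\Omega$, and take real parts. This gives
\begin{multline*}
\int_\Gamma\partial_\nu\psi\,|\partial_\nu u|^2+\int\Bigl(2\psi''(\nabla u,\nabla\bar u)-\tfrac12(\Delta^2\psi)|u|^2\Bigr)\\
=\lim_{R\to\infty}\int_{|x|=R}\bigl(|\partial_{|x|}u|^2+k^2|u|^2\bigr)=k\|g\|^2,
\end{multline*}
where the limit is computed from the far field asymptotics and the unitarity of $S_D$. We have $\psi''\ge\psi^{-3}$ and $|\Delta^2\psi|\le C\psi^{-3}$. The equation also gives $\int\psi^{-3}|\nabla u|^2\ge(k^2-C)\int\psi^{-3}|u|^2$. So the volume integral is nonnegative for large $k$, while $\partial_\nu\psi\ge c>0$.
\end{proof}

\section{Determinant Bounds in the Upper Half Plane}\label{sec:upper}

We now estimate determinants at $\lambda=k+iy$, with $y$ fixed as $r\to\infty$. The aim is to bound $\M(k-iy,\cdot)$ from below, for couplings of size $r$.

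\subsection{Star-shaped and convex domains}

The reflection coefficient of a flat wall at coupling $\lambda/w$ is $-a/(wV^{-1}+a)$. Let
$$\Lambda(w)=\int_\B\log\Bigl|\frac a{wV^{-1}+a}\Bigr|\,d\mu=-\int_\B\log\bigl|1-2iwV^{-1}\cos\theta\bigr|\,d\mu .$$
This function is harmonic in $\Im w>0$, and $\Lambda(i\eta)=-2\eta J+O(\eta^2)$.

\begin{lemma}\label{lem:tangent}
Let $\Omega$ be strictly star-shaped. There are $\eta_0,C>0$ such that, for $0<\eta\le\eta_0$ and all $y\ge0$,
$$\liminf_{r\to\infty}\av{u_r(k+iy,i\eta)}\ge yL+\Lambda(i\eta)-C\eta^2 .$$
\end{lemma}

\begin{proof}
Call the average $f_r(y)$. By Lemma \ref{lem:star}, $\|X\|\le C\eta$ in Lemma \ref{lem:pert}. Hence $s(k,i\eta)\ne0$, and by Lemma \ref{lem:ozawa}
$$\av{\log|s(k,i\eta)|}\ge-2\eta J-C\eta^2-o(1).$$
By Lemma \ref{lem:rank}, $E$ is within any power of $r^{-1}$ of an operator of rank $O(r^{d-1})$, in Hilbert--Schmidt norm. The same then holds for $Y=S_D^{-1}(S-S_D)$ in trace norm. Here we use that $\|\Psi\|_2$ is polynomially bounded; this follows from $\Psi=\Psi S_D^{-1}S_D$ and the Morawetz estimate \cite{Mo} applied to incident plane waves. As $\|Y\|\le\frac12$, we get $\log|s(k,i\eta)|=O(r^{d-1})$. So the truncation in $u_r$ is inactive near the real axis, and the Cauchy--Riemann equations give
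$$f_r'(0)=-\av{\partial_k\arg\det S_D}-\av{\partial_k\Im\tr\log(I+Y)} .$$
The first term tends to $L$ by Lemmas \ref{lem:ozawa} and \ref{lem:star}. The second is $O(1/r)$ after an integration by parts. By Lemma \ref{lem:sub}(a), $f_r(y)\ge f_r(0)+yf_r'(0)-o(1)$.
\end{proof}

For convex domains there is a matching upper bound, valid for every $w$.

\begin{lemma}\label{lem:upper}
Let $\Omega$ be convex and $\Im w>0$. Then
$$\limsup_{k\to\infty}\,n_k^{-1}\log|s(k+iy,w)|\le yL+\Lambda(w)+C_w\,\e(y),$$
where $\e(y)=\int|a|^{1/2}|a\circ\beta|^{1/2}e^{-y\ell}\,d\mu$ tends to $0$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Since $a\in L^1$, dominated convergence gives $\e(y)\to0$. Let $S=P^{-1}\tilde P$. We will multiply $S$ by an operator of known determinant to obtain nearly a contraction.

Write $f_-=f\circ\beta^{-1}$, and define
$$q=\bigl(|wV^{-1}+a|\,|a|^{-1/2}e^{-y\ell}\bigr)_-\,|a|^{-1/2},\qquad\text{so that}\quad-\int\log q\,d\mu=yL+\Lambda(w).$$
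Take $b\in C_c^\infty(\B_1)$ with $0\le b\le1$. Put $B=\Op(b)$ and $Q=I-B+\Op(qb)$. We write $\delta_b$ for quantities that tend to $0$ as $b$ increases to $1$ on $\B_1$, with $y$ and $w$ fixed. By (P3) and the concavity of the logarithm,
\begin{equation}\label{eq:detQ}
-\log|\det Q|\le n_k\bigl(yL+\Lambda(w)+\delta_b+o(1)\bigr).
\end{equation}

First consider $S\Op(qb)$. The identities in this paragraph hold modulo $o(n_k)$ in trace norm. By Lemma \ref{lem:micro},
$$\tilde P\Op(qb)=\Op\bigl((wV^{-1}+\bar a)qb\bigr)+\tilde U,$$
where $\tilde U$ is associated to $\beta^{-1}$ and has amplitude $|wV^{-1}+a|_-\,b$. Let $U$ be $\tilde U$ multiplied on the left by a microlocal quantization of $(wV^{-1}+a)^{-1}$. Then $U$ has amplitude $b$. By Lemma \ref{lem:micro} again, $PU=\tilde U+U'$, where $U'$ has amplitude $(|a|^{1/2}e^{-y\ell})_-|a|^{1/2}b$. Therefore
$$S\Op(qb)=U+P^{-1}\bigl(\Op((wV^{-1}+\bar a)qb)-U'\bigr).$$
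Since $|wV^{-1}\pm a|\le C_w|a|$, both operators in the last bracket have amplitude at most $C_w(|a|^{1/2}e^{-y\ell})_-|a|^{1/2}$. Also $\|P^{-1}\|\le\|V\|/\Im w$. By (P2),
$$\|S\Op(qb)-U\|_1\le n_k(C_w\e(y)+o(1)).$$

Next, $(S-I)(I-B)=-2i\lambda P^{-1}E(\lambda)E(\bar\lambda)^*(I-B)$. We have $\|E(\lambda)\|_2^2\le C_yk^{d-2}$. Applying $B^*$ to plane waves gives
$$\limsup_{k\to\infty}k^{2-d}\|(I-B^*)E(\bar\lambda)\|_2^2\le C_y\int_\Gamma\int_{\sph}|1-b(x,\omega_{\mathrm{tan}})|^2\,d\omega\,dx=\delta_b .$$
With $T_0=I-B+U$ we conclude that
$$\|SQ-T_0\|_1\le n_k(C_w\e(y)+\delta_b+o(1)).$$

Modulo $o(n_k)$ in trace norm, $T_0^*T_0-I=-2\Op(b(1-b))+2\Re((I-B)^*U)$, and $(I-B)^*U$ has amplitude $(1-b_-)b$. So $\|T_0^*T_0-I\|_1\le n_k(\delta_b+o(1))$. By polar decomposition, $T_0$ lies within that trace norm distance of a contraction.

Thus $SQ$ is a contraction plus an operator $Z$ with $\|Z\|_1\le n_k(C_w\e(y)+\delta_b+o(1))$. Every finite dimensional compression of $SQ$ has singular values at most $1+s_j(Z)$, so $\log|\det SQ|\le\|Z\|_1$. Combine this with \eqref{eq:detQ} and let $b$ increase to $1$.
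\end{proof}

The last two lemmas agree to first order at $w=0$, and this forces them to agree everywhere.

\begin{lemma}\label{lem:rigid}
Let $\Omega$ be convex, $y>0$, and let $O$ be a closed disk in $\Im w>0$. Then
$$\liminf_{r\to\infty}\ \sup_{w\in O}\Bigl(\av{u_r(k+iy,w)}-yL-\Lambda(w)\Bigr)\ge0 .$$
\end{lemma}

\begin{proof}
For integers $n\ge1$ let
$$v_{r,n}(w)=\av{u_r(k+iny,w)}-nyL-\Lambda(w).$$
For fixed $n$ these functions are subharmonic in $\Im w>0$ and locally uniformly bounded above. By Lemma \ref{lem:tangent} they are bounded below at $i\eta_0$. Take any sequence $r\to\infty$. By \cite[Theorem 4.1.9]{Ho} we may pass to a subsequence along which, for every $n$, $v_{r,n}$ converges in $L^1_{\mathrm{loc}}$ and almost everywhere to a subharmonic function $v_n$, with $v_n\ge\limsup_r v_{r,n}$ at every point. In particular $v_n(i\eta)\ge-C\eta^2$ for $\eta\le\eta_0$, with $C$ independent of $n$.

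For almost every $w$, the sequence $v_n(w)$ is convex by Lemma \ref{lem:sub}(a), and $\limsup_nv_n(w)\le0$ by Lemma \ref{lem:upper}. A convex sequence that is bounded above is nonincreasing. An inequality between subharmonic functions that holds almost everywhere holds everywhere. Hence $v_n$ decreases to a subharmonic function $v\le0$ with $v(i\eta)\ge-C\eta^2$. Lemma \ref{lem:sub}(b), applied to $-v$, shows that $v=0$. Therefore $v_1\ge0$, and the lemma follows from the $L^1$ convergence on $O$.
\end{proof}

\subsection{General domains}

If the exterior is trapping, the bound $\|\Psi\|^2\le Ck$ may fail. We use Lemma \ref{lem:sub}(b) in its place, since that requires only the trace in Lemma \ref{lem:ozawa}.

\begin{lemma}\label{lem:general}
There is $\eta>0$ such that, if $K\ge5/\eta$, then for some $c,C>0$ and all $y>0$,
$$\liminf_{r\to\infty}\av{\M(k-iy,5r/\eta)}\ge cLy-C .$$
If $\Omega$ is strictly star-shaped we may take $c=1$.
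\end{lemma}

\begin{proof}
The star-shaped case follows from Lemma \ref{lem:tangent} and \eqref{eq:Ms}. In general we compare the absorbing coupling $\lambda/w$ with the amplifying coupling $\lambda/\bar w$, at two heights. Let $w$ lie on the arc $\{\eta e^{i\varphi}:\frac\pi4\le\varphi\le\frac{3\pi}4\}$, and put $\vartheta=(\bar w+aV)/(w+aV)$. Then
$$\frac12\int_\B(1-|\vartheta|^2)\,d\mu=\int_\B\frac{2|a|V\Im w}{|w+aV|^2}\,d\mu=(4+O(\eta))J\Im w .$$
Fix $\eta$ small. Then fix $0\le b\le1$, smooth and compactly supported in the regular set, so that $\frac12\int(1-|\vartheta|^2)b^2\,d\mu\ge\frac72J\Im w$ on the arc.

We claim that for some fixed $y_0>0$, for $\lambda=k+iy_0$ and all large $r$,
\begin{equation}\label{eq:high}
\log|F(\lambda,\lambda/\bar w)|\le\log|F(\lambda,\lambda/w)|-3n_kJ\Im w
\end{equation}
on the arc. Let $H=\lambda V^{1/2}GV^{1/2}$ and $\Theta=(\bar w+H)(w+H)^{-1}$. Define $H_\infty$ and $\Theta_\infty$ in the same way from $G_\infty$, and set $\Xi=\Theta_\infty^{-1}\Theta$. Then $F(\lambda,\lambda/\bar w)/F(\lambda,\lambda/w)=\det\Xi$.

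By \eqref{eq:herglotz}, $\Theta$ is a contraction. The operator $H_\infty$ has norm at most $\eta/2$ and is self-adjoint for real $\lambda$. Cauchy's estimate gives $\|\Im H_\infty\|=O(1/r)$, so $\|\Theta_\infty^{\pm1}\|\le1+O(1/r)$. By \eqref{eq:G1}, $\Xi-I$ is within $o(1)$ in trace norm of an operator of rank $O(r^{d-1})$. It follows that $I-\Xi^*\Xi$ has trace norm $O(n_k)$, and that its negative part has trace $o(n_k)$. With $B=\Op(b)$, of norm at most $1+o(1)$, we obtain
$$-2\log|\det\Xi|\ge\tr(I-\Xi^*\Xi)\ge\|B\|_2^2-\|\Theta B\|_2^2-o(n_k).$$
By Lemma \ref{lem:micro}, $(w+H)\Op(b/(w+aV))=B+O(e^{-c_by_0})+o(1)$ in operator norm. Hence $\Theta B=\Op(\vartheta b)+O(e^{-c_by_0})+o(1)$. Now (P1) and (P2) give \eqref{eq:high} if $y_0$ is large enough.

On the real axis, apply Lemma \ref{lem:sub}(b) to $p=-\log|s(k,\cdot)|$ with $k$ fixed. By \eqref{eq:pert}, $\liminf p(it)/t\le2k^{-1}\tr(\Psi^*V^{-1}\Psi)$. Averaging in $k$ and using Lemma \ref{lem:ozawa},
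$$\int_0^\pi\av{-\log|s(k,\eta e^{i\varphi})|}\sin\varphi\,d\varphi\le\pi\eta J+o(1).$$
The integrand is nonnegative, and $\frac52\int_{\pi/4}^{3\pi/4}\sin^2\varphi\,d\varphi>\pi$. So for each large $r$ there is a point $w$ on the arc with
\begin{equation}\label{eq:low}
\av{\log|s(k,w)|}\ge-\tfrac52J\Im w .
\end{equation}

For this $w$, and $\lambda=k+iy$, define
$$f(y)=\av{\log|F(\lambda,\lambda/w)|}\quad(y\ge0),\qquad\tilde f(y)=\av{\max(\log|F(\lambda,\lambda/\bar w)|,-r^d)}\quad(y\in\R).$$
The first integrand is $O(r^{d-1}\log r)$, by the proof of Lemma \ref{lem:F}. Thus Lemma \ref{lem:sub}(a) applies to both functions. By Lemma \ref{lem:F}(b), $|f(y)|\le C$ for every fixed $y\ge0$, with $C$ independent of $y$. Convexity then forces $f(y_0)\le f(0)+o(1)$. From \eqref{eq:sF}, \eqref{eq:high} and \eqref{eq:low} we get $\tilde f(0)\ge-C$ and
$$\tilde f(0)-\tilde f(y_0)\ge\tfrac12J\Im w-o(1)\ge J\eta/3 .$$
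By convexity, $\tilde f(-y)\ge yJ\eta/(3y_0)-C-o(1)$ for $y>0$. Since $\tilde f(-y)\le\av{\M(k-iy,5r/\eta)}$, the lemma follows.
\end{proof}

\section{Eigenvalue Bounds in the Lower Half Plane}\label{sec:lower}

In this section we prove Theorem \ref{thm:eig}. The finiteness of $\limsup\phi_r(\tau)$ is contained in Lemma \ref{lem:F}(c).

\subsection{The lower bounds}

Fix $\tau>0$. For $\Im\lambda\le0$ the function
$$\M\bigl(\lambda,Kre^{\Im\lambda/\tau}\bigr)=\max_{|\zeta|\le Kr}\log\bigl|F(\lambda,\zeta e^{-i\lambda/\tau})\bigr|$$
is continuous, nonnegative and subharmonic. Its average on the real axis is at most $C_0$, by Lemma \ref{lem:F}(b). On the line $\Im\lambda=-\tau\log r$ it equals $\M(\lambda,K)$, which is at most $\Phi(\lambda)+O(r^{d-1})$. Apply Lemma \ref{lem:sub}(a) at the three depths $0$, $y$ and $\tau\log r$. For each fixed $y>0$ we obtain
\begin{equation}\label{eq:extrapolate}
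\liminf_{r\to\infty}\phi_r(\tau)\ge\frac\tau{Ly}\Bigl(\liminf_{r\to\infty}\av{\M(k-iy,Kre^{-y/\tau})}-C_0\Bigr).
\end{equation}

To prove \eqref{eq:eig1}, take $\eta$ from Lemma \ref{lem:general}, $K\ge5e/\eta$, and $y=\tau$.

For convex $\Omega$, take $K=10$, and let $O$ be the disk of radius $\frac12$ centered at $ie^{y/\tau}$. On $O$ we have $\Im w\ge\frac12$, $5r/|w|\le Kre^{-y/\tau}$, and $\Lambda(w)\ge-\mu(\B)y/\tau-C$. Lemma \ref{lem:rigid} and \eqref{eq:Ms} give
$$\liminf_{r\to\infty}\av{\M(k-iy,Kre^{-y/\tau})}\ge yL-\mu(\B)\,y/\tau-C,$$
with $C$ independent of $y$. Insert this in \eqref{eq:extrapolate} and let $y\to\infty$. Since $\mu(\B)/L=1/\bar\ell$, we obtain the lower bound in \eqref{eq:eig2}.

\subsection{The upper bound for convex domains}

Let $\lambda=k-i\tau\log r$ and $T=VG(\lambda)$. Fix $n\ge1$ and $\e>0$. If $T^n=Z+Z'$ with $\|Z'\|\le1$, then Weyl's inequality gives
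\begin{equation}\label{eq:weyl}
n\Phi(\lambda)\le\sum\log_+s_j(T^n)\le\D(Z).
\end{equation}

Choose a compact set $\mathcal K\subset\B_{2n}$ with $\mu(\B\setminus\mathcal K)<\e$. For $j=n,\dots,1$ choose $b_j\in C_c^\infty(\B_{n+j})$ with $0\le b_j\le1$, such that $b_n=1$ near $\mathcal K$, and $b_j=1$ near $\supp b_{j+1}\cup\beta^{-1}(\supp b_{j+1})$. Put $B_j=\Op(b_j)$. By the transpose of Lemma \ref{lem:micro}, $B_{j+1}T(I-B_j)=O(r^{-\infty})$. Since $T$ is polynomially bounded,
\begin{equation}\label{eq:bad}
T^n(I-B_1)=T(I-B_n)\cdots T(I-B_1)+O(r^{-\infty}).
\end{equation}
By \eqref{eq:stone},
$$T(I-B_j)=V\tilde G(\lambda)(I-B_j)+2iVE(\lambda)E(\bar\lambda)^*(I-B_j).$$
The first term has norm $O(1/\log r)$ by \eqref{eq:GS}.

We show that the second is within $o(1)$ of an operator of rank at most $C\e r^{d-1}$. Take $\psi\in C_c^\infty(\Gamma_0)$ equal to $1$ near the projection of $\supp b_1$, with $|\supp(1-\psi)|<\e$. Let $e_\omega=e^{i\bar\lambda\omega\cdot x}$. By Lemma \ref{lem:rank}, the functions $(1-\psi)e_\omega$ lie within $O(r^{-N})$ of a space of dimension at most $C_N\e r^{d-1}$. The functions $(\psi-B_j^*)e_\omega$ are microlocalized in the compact set $\{|\xi|\le1\}\cap\supp(\psi-b_j)$, which has measure less than $\e$. By (P1) the same conclusion holds for them. Taking $N$ large in terms of $\tau$ proves the assertion.

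Consequently \eqref{eq:bad} is the sum of an operator of norm $o(1)$ and a polynomially bounded operator $Z_0$ of rank at most $Cn\e r^{d-1}$. Thus $\D(Z_0)\le C_{n,\tau}\,\e\,n_k\log r$.

Next write $b_1$ as a finite sum $\sum_i\tilde b_i$. We take the supports so small that $n\tau\ell_n$, and each of its $n$ terms, varies by at most $\e/n$ on each of them. We also arrange that $\sum\mu(\supp\tilde b_i)\le\mu(\supp b_1)+\e$. By Lemma \ref{lem:micro}, $\lambda^nT^n\Op(\tilde b_i)$ is, modulo $O(r^{-\infty})$, a sum of $2^n$ products. Each factor is either a bounded pseudodifferential operator or advances one step along the billiard orbit of $\supp\tilde b_i$. Hence, for large $r$,
$$\|T^n\Op(\tilde b_i)\|\le r^{\,n\max_{\supp\tilde b_i}(\tau\ell_n-1)+3\e}.$$
By (P1) we may replace $T^n\Op(\tilde b_i)$, up to $O(r^{-\infty})$, by an operator $Z_i$ with the same norm bound and with rank at most $n_k(\mu(\supp\tilde b_i)+\e')$, where $\e'$ is arbitrarily small.

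Apply \eqref{eq:weyl} with $Z=Z_0+\sum Z_i$. Subadditivity of $\D$ gives
$$\Phi(\lambda)\le n_k\log r\,\Bigl(\int(\tau\ell_n-1)_+\,d\mu+C_{n,\tau}\,\e+o(1)\Bigr),$$
uniformly in $k\in[r,4r]$. Let $r\to\infty$, then $\e\to0$, and then $n\to\infty$. By \eqref{eq:birkhoff} this completes the proof of Theorem \ref{thm:eig}. \qed

\section{Application to Counting Resonances}\label{sec:count}

In this section $K=10$. We first express sums over resonances in terms of $F$.

\begin{lemma}\label{lem:jensen}
For every $z\in\C$ and $\tau>0$,
$$\sum_\lambda\chi\Bigl(\frac{\Re\lambda}r\Bigr)(\tau-\kappa(\lambda))_+=\biggl(\frac{\av{\log|F(k-i\tau\log r,z)|}}{L\log r}+o(1)\biggr)\int\chi(k/r)\,d(c_\Omega k^d).$$
\end{lemma}

\begin{proof}
Let $u=\log|F(\cdot,z)|$ and $M=\tau+2$. By \eqref{eq:GS} and Lemma \ref{lem:F}(c), there are no resonances with $\Im\lambda\ge\log r$, and $u=O(r^{d-1})$ for $\log r\le\Im\lambda\le2\log r$. Apply the sub-mean value inequality on disks of radius $(M+2)\log r$ centered on $\Im\lambda=\log r$. Together with Lemma \ref{lem:F}(a), this shows that the integral of $|u|$ over the part of $\mathcal R_M$ where $k/r\in\supp\chi$ is $O(r^d\log^2r)$.

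Define
$$f(y)=\int\chi(k/r)\,u(k-iy)\,dk-2\pi\sum_\lambda\chi(\Re\lambda/r)\,(y+\Im\lambda)_+ .$$
Since $\Delta u=2\pi\sum\delta_\lambda$, we have $f''=-r^{-2}\int\chi''(k/r)u\,dk$. So on $|y|\le M\log r$, $f$ differs from an affine function by $O(r^{d-2}\log^3r)$. It is $O(r^d)$ on $[-2\log r,-\log r]$, and hence on the whole interval.

Taking $y=M\log r$ shows that the resonances with $\Im\lambda\ge-(\tau+1)\log r$ have total $\chi$-weight $O(r^d)$. Now take $y=\tau\log r$ and divide by $2\pi\log r$. The lemma follows, since $\log\Re\lambda=\log r+O(1)$ and $2\pi\,d(c_\Omega k^d)=Ln_k\,dk$.
\end{proof}

For most couplings we can replace $\log|F|$ by $\Phi$.

\begin{lemma}\label{lem:except}
There is a set $\mathcal Z\subset\C$ of Hausdorff dimension zero with the following property. If $z\notin\mathcal Z$, $\tau>0$ is rational and $n\ge1$, then
$$\e_r(z):=\frac1{r^d\log r}\int_r^{4r}\bigl|\log|F(k-i\tau\log r,z)|-\Phi(k-i\tau\log r)\bigr|\,dk$$
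tends to $0$ along the sequence $r_j=2^{j/n}$.
\end{lemma}

\begin{proof}
It suffices to treat one pair $(\tau,n)$. Suppose that the Borel set on which convergence fails has positive dimension. By Frostman's lemma it carries a compactly supported probability measure $\sigma$ that gives disks of radius $t$ mass $O(t^\delta)$, for some $\delta>0$. Then
$$\sup_{\alpha\in\C}\int\bigl|\log|1+z\alpha|-\log_+|\alpha|\bigr|^2\,d\sigma(z)<\infty .$$
By Lemma \ref{lem:F}(c) and Minkowski's inequality, $\|\e_r\|_{L^2(\sigma)}\le C/\log r$. Thus $\sum_j\|\e_{r_j}\|_{L^2(\sigma)}^2<\infty$, so $\e_{r_j}\to0$ $\sigma$-almost everywhere. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ergodic}, \ref{thm:convex} and \ref{thm:general}]
Fix $n$, and choose $\chi\in C_c^\infty((1,2^{2/n}))$ with $\chi\ge0$ and $\sum_{j\in\mathbb Z}\chi(k/r_j)=1$. Then
$$1_{k\le2^{-2/n}r}\le\sum_{r_j\le2^{-2/n}r}\chi(k/r_j)\le1_{k\le r}\le\sum_{r_j\le r}\chi(k/r_j)\le1_{k\le2^{2/n}r}.$$
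Sum Lemma \ref{lem:jensen} over the $r_j$. Resonances with bounded real part contribute $O(1)$. For $z\notin\mathcal Z$ and rational $\tau$, Lemma \ref{lem:except} shows that all limit points of $\Sigma_z(r,\tau)/(c_\Omega r^d)$ lie between
\begin{equation}\label{eq:squeeze}
2^{-2d/n}\liminf_{r\to\infty}\phi_r(\tau)\qquad\text{and}\qquad2^{2d/n}\limsup_{r\to\infty}\phi_r(\tau).
\end{equation}
By Lemma \ref{lem:F}(c), the upper bound holds for every $z$. We also have, for $\delta>0$,
\begin{equation}\label{eq:diff}
\frac{\Sigma_z(r,\tau)-\Sigma_z(r,\tau-\delta)}\delta\le N_z(r,\tau)\le\frac{\Sigma_z(r,\tau+\delta)-\Sigma_z(r,\tau)}\delta .
\end{equation}

The upper bound in Theorem \ref{thm:general} follows at once. By \eqref{eq:GS}, $\kappa(\lambda)\ge-C/\log\Re\lambda$, so $\Sigma_z(r,\tau)\le\tau N_z(r,\tau)+o(r^d)$. Then \eqref{eq:eig1} and \eqref{eq:squeeze} give
$$\liminf_{r\to\infty}\frac{N_z(r,\tau)}{c_\Omega r^d}\ge2^{-2d/n}(c-C/\tau),$$
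where $c$ and $C$ may depend on $n$. Taking $n=1$ proves the lower bound in Theorem \ref{thm:general}. In the star-shaped case $c=1$, and we let $\tau\to\infty$ and then $n\to\infty$.

For convex $\Omega$, combine \eqref{eq:eig2} with \eqref{eq:squeeze} and let $n\to\infty$. This gives \eqref{eq:main} for rational $\tau$, and hence for all $\tau$ by monotonicity. The right side of \eqref{eq:main} equals
$$\tau-1/\bar\ell+\int(\kcl-\tau)_+\,dm .$$
The last integral tends to $0$ as $\tau\to\infty$, and vanishes for $\tau\ge\operatorname{ess\,sup}\kcl$. So \eqref{eq:diff} yields the two statements about $N_z$ in Theorem \ref{thm:convex}. Any vague limit $\sigma$ of the measures in that theorem is supported in $[0,\infty)$, and satisfies $\int(\tau-t)_+\,d\sigma(t)=\tau-1/\bar\ell+o(1)$ as $\tau\to\infty$. It therefore has mass $1$ and mean $1/\bar\ell$.

Finally, if the billiard is ergodic then $\kcl=1/\bar\ell$ almost everywhere. The two sides of \eqref{eq:main} coincide, and \eqref{eq:diff} gives Theorem \ref{thm:ergodic}.
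\end{proof}

\section{Appendix: the Microlocal Structure of $G(\lambda)$}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:micro}]
The kernel of $R_0(\lambda)$ has the form
$$G_0(\lambda,x,x')=\lambda^{d-2}e^{i\lambda|x-x'|}g(\lambda|x-x'|),$$
where $g$ is a symbol of order $\frac{1-d}2$ at infinity. Its singularity on the diagonal is integrable over $\Gamma$. Split the kernel by a smooth cutoff $\psi(x-x')$, equal to $1$ near the diagonal and supported in $|x-x'|\le\delta$, where $\delta$ is small depending on $b$.

For the part near the diagonal, use a smooth parametrization $x(t)$ of $\Gamma_0$ with area density $\varrho$. For $f$ smooth, this part maps $e^{ikt\cdot\xi}f(t)$ to $e^{ikt\cdot\xi}$ times
$$\lambda\int(\psi G_0)\bigl(\lambda,x(t),x(t+v)\bigr)\,e^{ikv\cdot\xi}\,(f\varrho)(t+v)\,dv .$$
Near $\supp b$ the length of $\xi$ is bounded away from $1$. Hence the phase $|x(t+v)-x(t)|+v\cdot\xi$ has radial derivative bounded below. Decompose the integral into the region $|v|\lesssim1/k$ and the regions $|v|\sim2^j/k$. On the $j$th region the factor $e^{-y|x-x'|}$ is bounded by a fixed power of $2^j$, since $|y|\le M\log r$. Each radial integration by parts gains $2^{-j}+|y|/k=O(2^{-j/2})$. So the $j$th piece is $O(2^{-jN})$ for all $N$, together with its derivatives in $(t,\xi)$. The sum is a symbol of order $0$. After rescaling $v$ by $k$, its leading term is the same integral over the tangent plane, which equals $if/(2\cos\theta)$. This gives the operator $A$.

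The remaining kernel is smooth in $x\in\R^d$. Integration by parts in $x'$ shows that its composition with $\Op(b)$ is $O(k^{-\infty})$, except where $x$ is near a point at which one of the two rays issuing from $\supp b$ meets $\Gamma$ again. This step uses no regularity of $\Gamma$ at $x$. Since $\supp b$ consists of regular points, these intersections are transversal, lie in $\Gamma_0$, are bounded in number, and occur at distance at least $c_b>2\delta$.

Near such an intersection the phase $|x-x'|$ on $\Gamma_0\times\Gamma_0$ has nondegenerate mixed Hessian, with determinant $\pm\cos\theta\cos\theta'\,|x-x'|^{1-d}$. Here $\theta$ and $\theta'$ are the angles of incidence at the two ends. The modulus of $\lambda G_0$ is
$$\tfrac12\bigl(k/2\pi|x-x'|\bigr)^{\frac{d-1}2}e^{-y|x-x'|}(1+o(1)).$$
For fixed $y$, each intersection therefore contributes a Fourier integral operator with amplitude $\frac12(\cos\theta\cos\theta')^{-1/2}e^{-y|x-x'|}|b|$. If $\Omega$ is convex there is exactly one intersection, and the phase generates $\beta$. For $y=-\tau\log r$, we localize the kernel to a small neighborhood of the chords issuing from $\supp b$. There the factor $r^{\tau|x-x'|}$ and all of its derivatives are $O(r^{\e+\tau\max\ell})$, and the $L^2$ bound for nondegenerate oscillatory integral operators gives the last claim.
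\end{proof}

\end{document}
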